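\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dif}{{\rm d}}
\newcommand{\Mat}{\mathbf M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Remark}{{\it Remark}}

\begin{document}

\title[Proper groupoids near a fixed point]{Proper groupoids near a fixed point: linearization by the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{proper groupoid, linearization, averaging, implicit function theorem}
\subjclass{58H05, 22A22, 57S15}

\begin{abstract}
We give a short proof of Zung's theorem that a proper Lie groupoid is linearizable near a fixed point. The required homomorphism to the isotropy group is found, on each source fiber, as the locally unique fixed point of an averaging operator. This operator is constant on the central fiber, which gives existence and uniqueness. It commutes with translations, which turns uniqueness into multiplicativity. No Haar system, cohomology or flow is used. The proof also works in the classes $C^k$, $k\geq 1$, without loss of derivatives, and in the real analytic class.
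\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{local linearization theorem} (Theorem \ref{thm:main}): near a fixed point, a proper Lie groupoid $\Gamma$ is the action groupoid of a linear representation of its isotropy group $G$. It was conjectured by Weinstein \cite{We1,We2} and proved by Zung \cite[Theorem 2.3]{Zu}. Zung reduced it to the construction of a homomorphism $\Gamma\to G$, which he obtained from an iteration in the style of Grove--Karcher--Ruh \cite{GKR}, controlled by estimates in every $C^k$-norm. Shorter proofs were found by Crainic and Struchiner \cite{CS}, using a Moser deformation, and by del Hoyo and Fernandes \cite{HF}, using Riemannian metrics on groupoids. The simplest proof known to us is Meinrenken's \cite{Me}. It combines three results: the existence of normalized Haar densities on proper groupoids, the lemma of \cite{CS} that averaging in the tangent groupoid produces multiplicative vector fields, and the theorem of \cite{BLM} that Euler-like vector fields determine tubular neighborhoods functorially.

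The proof given here needs none of these, nor any other result about groupoids. We keep Zung's reduction, and replace his iteration by one \emph{fixed point equation} $Tf=f$ for a map $f$ from a source fiber to $G$. The operator $T$ has two properties, each checked in two lines (Lemma \ref{lem:T}). On the central fiber it is a constant map, so on each nearby fiber it has a locally unique fixed point. And if $f$ is fixed by $T$, then so is $p\mapsto f(p.q)f(q)^{-1}$, so uniqueness is precisely the homomorphism identity. Smoothness comes from the implicit function theorem in a single Banach space of continuous functions. The only measure involved is the Haar measure of $G$.

Section 2 contains the complete proof for smooth groupoids. Section 3, which is not needed for the smooth case, shows that the same operator handles finitely differentiable and analytic groupoids. We treat fixed points only, whereas the methods of \cite{HF,Me} apply directly to invariant submanifolds. For the passage from fixed points to orbits, see \cite{We2,CS}.

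\section{Proper groupoids}

\subsection{Linearization of proper groupoids} \hfill

Let $\Gamma\rightrightarrows B$ be a Lie groupoid with source $s$ and target $t$. The product $p.q$ is defined when $s(p)=t(q)$, and $1_x$ is the unit at $x$. For $U\subset B$ put $\Gamma_U=s^{-1}(U)\cap t^{-1}(U)$. The groupoid is {\bf proper} if it is Hausdorff and $(s,t):\Gamma\to B\times B$ is a proper map. Its restrictions to open sets are then proper too. A point $m\in B$ is {\bf fixed} if $s^{-1}(m)=t^{-1}(m)$. This fiber is then the isotropy group $G$ of $m$, which is compact if $\Gamma$ is proper. It acts on $V=T_mB$ by the linear maps $\lambda(g)$ defined by $\lambda(g)\,\dif s(v)=\dif t(v)$ for $v\in T_g\Gamma$.

\begin{thm}\label{thm:main}
Let $m$ be a fixed point of a proper Lie groupoid $\Gamma\rightrightarrows B$. Then there are an open neighborhood $U$ of $m$ in $B$ and a $G$-invariant open neighborhood $U'$ of $0$ in $V$ such that $\Gamma_U$ is isomorphic to the action groupoid $G\ltimes U'$ of $\lambda$. If $\Gamma$ is of class $C^k$, where $k=1,2,\dots,\infty$ or $\omega$, then the isomorphism can be chosen of class $C^k$.
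\end{thm}

\Remark. The source map is not assumed to be proper or locally trivial. As pointed out in \cite{CS}, such an assumption enters the proof in \cite{Zu}. Lemma \ref{lem:product} below removes the need for it.

\Remark. The case of finite $k$ is stated in \cite{Zu}. The analytic case, raised there as a question, was treated by Mart\'inez Torres \cite{MT}, who complexified Zung's iteration.

Until the end of this section $\Gamma$ is $C^\infty$. The theorem is local, so we assume that $B$ is an open subset of $V$, with $m=0$. We write $\dif a$ for the Haar probability measure of $G$, and we use two textbook facts.

\smallskip
(A) \emph{A compact Lie group $G$ can be realized as a closed subgroup of some $O(n)$.} It is then an analytic submanifold of the Euclidean space $\Mat$ of real $n\times n$ matrices. The nearest point projection $\pi$ onto $G$ is therefore defined and analytic on the set of matrices at distance less than some $\rho>0$ from $G$. Since $G$ acts on $\Mat$ by isometries on both sides,
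\begin{equation}\label{eqn:pi}
\pi(aXb)=a\,\pi(X)\,b\qquad (a,b\in G).
\end{equation}
We denote by $\iota:G\to\Mat$ the inclusion.

\smallskip
(B) \emph{Let $P,E$ be Banach spaces, and let $(x,f)\mapsto T_xf\in E$ be defined near $(x_0,f_0)\in P\times E$ and continuous together with its derivative in $f$. Suppose that $T_{x_0}$ is the constant map $f_0$. Then there are $\delta>0$ and a neighborhood of $x_0$ such that, for $x$ in this neighborhood, $T_x$ has exactly one fixed point $f_x$ in the ball $\|f-f_0\|<\delta$. The map $x\mapsto f_x$ is continuous, and it is smooth or analytic if $T$ is.} This is the implicit function theorem \cite[\S 15]{De} for the map $f-T_xf$, whose derivative in $f$ at $(x_0,f_0)$ is the identity.

\subsection{Reduction to a homomorphism} \hfill

The first paragraph of the next proof follows \cite[Section 2.1]{CS}.

\begin{lem}\label{lem:product}
Let $N$ be an open neighborhood of $G$ in $\Gamma$, and $r:N\to G$ a smooth map which is the identity on $G$. Then $m$ has an open neighborhood $U$ such that $\Gamma_U\subset N$ and $(r,s):\Gamma_U\to G\times U$ is a diffeomorphism.
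\end{lem}

\begin{proof}
The map $(r,s)$ is injective on the compact set $G=s^{-1}(m)$, and its differential is invertible there. After shrinking $N$, it is thus an open embedding into $G\times B$. As $C$ runs over the compact neighborhoods of $m$, the sets $\Gamma_C\setminus N$ are compact by properness and have empty intersection. Hence $\Gamma_W\subset N$ for some open $W\ni m$.

For $x\in W$, the map $r$ identifies $\Gamma_W\cap s^{-1}(x)$ with an open subset $O_x$ of $G$. The set $U=\{x\in W: O_x=G\}$ contains $m$, and it is open because $G$ is compact. If $q\in\Gamma_W$ goes from $x\in U$ to $y$, then right translation by $q$ gives a homeomorphism from $O_y$ to $O_x=G$. So $O_y$ is open and compact, with as many components as $G$. This forces $O_y=G$, that is, $y\in U$. Therefore $\Gamma_U=\Gamma_W\cap s^{-1}(U)$, and $(r,s)$ maps this set onto $G\times U$.
\end{proof}

The following reduction is Zung's, and the integral in its proof is Bochner's \cite{Bo}.

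\begin{lem}\label{lem:reduction}
Suppose that on some open neighborhood $N$ of $G$ there is a smooth map $\phi:N\to G$ which is the identity on $G$ and satisfies $\phi(p.q)=\phi(p)\phi(q)$ whenever $p,q,p.q\in N$. Then $\Gamma$ is linearizable at $m$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:product}, $(\phi,s):\Gamma_U\to G\times U$ is a diffeomorphism for some $U$. Put $g\cdot x=t\big((\phi,s)^{-1}(g,x)\big)$. Since $\phi$ is a homomorphism on $\Gamma_U$, this is an action of $G$ on $U$, and $(\phi,s)$ is an isomorphism onto its action groupoid. The action fixes $m=0$, with differential $\lambda$. The map
\[
u:U\to V,\qquad u(x)=\int_G\lambda(a)^{-1}(a\cdot x)\,\dif a,
\]
satisfies $u(g\cdot x)=\lambda(g)u(x)$, and its differential at $0$ is the identity. So it is an equivariant open embedding on some neighborhood of $0$, which may be taken invariant because $G$ is compact. Over this neighborhood, $(\phi,u\circ s)$ is the required isomorphism.
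\end{proof}

\subsection{The averaging operator} \hfill

Choose a smooth retraction $r$ of a neighborhood of $G$ in $\Gamma$ onto $G$. For example, extend $\iota$ to a smooth map $\Gamma\to\Mat$ and compose it with $\pi$. Replacing $r(p)$ by $r(p)r(1_{s(p)})^{-1}$, we may assume that $r$ sends units to $1$. By Lemma \ref{lem:product} we may then shrink $B$ so that $(r,s):\Gamma\to G\times B$ is a diffeomorphism. Denote by $g_x$ the arrow corresponding to $(g,x)$. Thus $g_m=g$, and $1_x$ is still the unit at $x$.

For a continuous map $f:s^{-1}(x)\to\Mat$, define two maps on the same fiber by
\begin{equation}\label{eqn:KT}
Kf(p)=\int_G a^{-1}f(a_{t(p)}.p)\,\dif a,
\qquad
Tf(p)=\pi\big(Kf(p)\big)\,\pi\big(Kf(1_x)\big)^{-1}.
\end{equation}
The map $Tf$ is defined when $Kf$ takes its values in the domain of $\pi$, and it takes its values in $G$.

\begin{lem}\label{lem:T}
i) On the fiber $s^{-1}(m)=G$ we have $K\iota=\iota$, and $Tf=\iota$ whenever $Tf$ is defined.

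ii) Suppose that $Tf=f$ on $s^{-1}(x)$, and let $q$ be an arrow from $x$ to $y$. Then the map $f^q(p)=f(p.q)f(q)^{-1}$ satisfies $Tf^q=f^q$ on $s^{-1}(y)$.
\end{lem}

\begin{proof}
i) Here $Kf(g)=\int_G a^{-1}f(ag)\,\dif a$, so $K\iota=\iota$. The substitution $b=ag$ gives $Kf(g)=g\,Kf(1)$, and then $Tf(g)=g$ by \eqref{eqn:pi}.

ii) Associativity and $t(p.q)=t(p)$ give $Kf^q(p)=Kf(p.q)\,f(q)^{-1}$. Since $f(q)\in G$, we see from \eqref{eqn:pi} that $Tf^q$ is defined and that
\[
Tf^q(p)=\pi\big(Kf(p.q)\big)\,\pi\big(Kf(q)\big)^{-1}=Tf(p.q)\,Tf(q)^{-1}=f^q(p).\qedhere
\]
\end{proof}

\Remark. Up to conventions, the iteration of \cite{GKR,Zu} replaces $\phi(p)$ by an average of $\phi(q)^{-1}\phi(q.p)$ over $q$. In \eqref{eqn:KT} the first occurrence of the unknown is frozen at $r$, which makes the averaging linear and confines it to one fiber. Averaging in a matrix algebra is a known device for almost representations \cite{HK,Tr}. A linear operator followed by the projection $\pi$ is the basic step of the generalized power method for group synchronization; see \cite{LYS}.

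\subsection{Construction of the homomorphism} \hfill \label{subsection:construction}

Identify $s^{-1}(x)$ with $G$ by $g\mapsto g_x$. Then $K$ and $T$ become families of operators $K_x$ and $T_x$ on the Banach algebra $E=C^0(G,\Mat)$, with the sup norm.

\begin{lem}\label{lem:smooth}
We have $K_xf(g)=\int_G\kappa(x,g,b)f(b)\,\dif b$ for a smooth map $\kappa:B\times G\times G\to\Mat$. The map $(x,f)\mapsto T_xf$ is defined and smooth near $(m,\iota)\in B\times E$.
\end{lem}

\begin{proof}
In the integral defining $Kf(g_x)$, substitute $a_{t(g_x)}.g_x=b_x$. This change of variable is a diffeomorphism of $G$, because it is right translation by $g_x$. Explicitly,
\begin{equation}\label{eqn:change}
b=\sigma(x,g,a):=r\big(a_{t(g_x)}.g_x\big),\qquad a=\tau(x,g,b):=r\big(b_x.(g_x)^{-1}\big).
\end{equation}
So $\kappa$ is the matrix $\tau(x,g,b)^{-1}$ times the Jacobian of $b\mapsto\tau(x,g,b)$ with respect to Haar measure. It is smooth and $G$ is compact, so $x\mapsto K_x$ is smooth for the operator norm.

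Next, $T_x=\Theta\circ K_x$, where $\Theta(h)(g)=\pi(h(g))\,\pi(h(1))^{-1}$, and $K_m\iota=\iota$. So it suffices to see that $\Theta$ is analytic near $\iota$. By \eqref{eqn:pi}, $\pi(h(g))=g\,\pi(g^{-1}h(g))$, and $g^{-1}h(g)$ is uniformly close to $1$ when $h$ is close to $\iota$. The Taylor series of $\pi$ at $1$ therefore expresses $\pi\circ h$ as a convergent power series in $h-\iota\in E$. Evaluation at $1$ is linear, and so is inversion in $O(n)$, which is transposition.
\end{proof}

{\bf End of the proof of Theorem \ref{thm:main} for $k=\infty$}. By Lemmas \ref{lem:T} i) and \ref{lem:smooth}, fact (B) applies. For $x$ in an open neighborhood $B_1$ of $m$, the operator $T_x$ has a unique fixed point $f_x$ with $\|f_x-\iota\|<\delta$. It depends smoothly on $x$, and $f_m=\iota$. Define
\[
\phi:s^{-1}(B_1)\to G,\qquad \phi(g_x)=f_x(g).
\]
This map is the identity on $G$. It is smooth because $f_x=\Theta(K_xf_x)$ and
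\begin{equation}\label{eqn:h}
K_xf_x(g)=\int_G\kappa(x,g,b)f_x(b)\,\dif b
\end{equation}
is a bounded bilinear function of $\kappa(x,g,\cdot)\in E$ and $f_x\in E$, both of which are smooth in $(x,g)$.

Let $N$ be the set of arrows $q\in\Gamma_{B_1}$ such that
\[
\sup_{g\in G}\big|\phi(g_{t(q)}.q)\,\phi(q)^{-1}-g\big|<\delta .
\]
The left side is continuous in $q$ and vanishes on $G$, so $N$ is an open neighborhood of $G$. Let $q\in N$ go from $x$ to $y$. By Lemma \ref{lem:T} ii), $(f_x)^q$ is a fixed point of $T_y$, and by the definition of $N$ it lies within $\delta$ of $\iota$. Hence $(f_x)^q=f_y$, which says that
\[
\phi(p.q)\,\phi(q)^{-1}=\phi(p)\qquad\text{for all } p\in s^{-1}(y).
\]
Lemma \ref{lem:reduction} completes the proof. \hfill$\square$

\section{Other classes of regularity}

\subsection{The $C^\omega$ case} \hfill

Suppose that $\Gamma$ is real analytic. By Grauert's theorem \cite{Gr}, every second countable real analytic manifold embeds analytically in a Euclidean space. Embed a neighborhood of $G$ in $\Gamma$ in this way, and start from the nearest point projection onto $G$ as the retraction $r$. Then $r$ and $\kappa$ are analytic. Since $G$ is compact, so are the maps $x\mapsto K_x$ and $(x,g)\mapsto\kappa(x,g,\cdot)\in E$. We have seen that $\Theta$ is analytic, so $x\mapsto f_x$ is analytic by (B), and $\phi$ is analytic by \eqref{eqn:h}. The proofs of Lemmas \ref{lem:product} and \ref{lem:reduction} hold verbatim in the analytic class. \hfill$\square$

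\subsection{The $C^k$ case} \hfill

Suppose now that $\Gamma$ is of class $C^k$, with $1\leq k<\infty$.

We first check that (A) is still available. A compact group which is a topological manifold has a faithful continuous representation $R:G\to O(n)$ \cite{vN}. Take a $C^k$ bump function $\chi$ at $1$ such that $c=\int_G\chi(a)R(a)\,\dif a$ is invertible. The identity $R(g)c=\int_G\chi(g^{-1}b)R(b)\,\dif b$ shows that $R$ is $C^k$. Being an injective homomorphism, $R$ has constant rank and is an immersion. So it is a $C^k$-diffeomorphism onto a closed subgroup of $O(n)$, with which we identify $G$.

Lemmas \ref{lem:product}, \ref{lem:reduction} and \ref{lem:T} hold in the class $C^k$ with the same proofs. The maps $\sigma$ and $\tau$ of \eqref{eqn:change} are $C^k$, but $\kappa$ contains a Jacobian and is only $C^{k-1}$. Still, $x\mapsto K_x$ is continuous, so (B) applies and Subsection \ref{subsection:construction} gives a continuous map $\phi$ which is multiplicative near $G$. Only the following point remains.

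\begin{lem}
The map $\phi$ is of class $C^k$ near $G$.
\end{lem}

\begin{proof}
Fix a closed ball $D\subset B$ centered at $m=0$, and let $E_k=C^k(D\times G,\Mat)$. We regard $\iota$ as an element of $E_k$ independent of $x\in D$. For $0\leq\epsilon\leq1$ define a bounded operator $\cK_\epsilon$ on $E_k$ by
\[
\cK_\epsilon F(x,g)=K_{\epsilon x}\big(F(x,\cdot)\big)(g)=\int_G a^{-1}F\big(x,\sigma(\epsilon x,g,a)\big)\,\dif a .
\]
We claim that $\cK_\epsilon\to\cK_0$ in operator norm as $\epsilon\to0$. Let $X_1,\dots,X_l$ be a smooth frame of vector fields on $D\times G$, and let $X_0$ be the identity operator, so that $\sum_i\|X_iF\|_{C^{k-1}}$ is equivalent to the norm of $E_k$. Apply $X_i$ under the integral sign \emph{first}, and substitute $a=\tau(\epsilon x,g,b)$ afterwards. This gives
\[
X_i\cK_\epsilon F(x,g)=\sum_{j=0}^l\int_G\kappa^\epsilon_{ij}(x,g,b)\,(X_jF)(x,b)\,\dif b\qquad(0\leq i\leq l).
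\]
Each $\kappa^\epsilon_{ij}$ is built from $\sigma$, $\tau$ and their first derivatives only, so it is $C^{k-1}$ jointly in $(\epsilon,x,g,b)$. By the Leibniz rule and uniform continuity,
\[
\|\cK_\epsilon-\cK_0\|\leq C\max_{i,j}\|\kappa^\epsilon_{ij}-\kappa^0_{ij}\|_{C^{k-1}}\longrightarrow0,
\]
which proves the claim.

Let $\Theta$ act on $E_k$ for each $x\in D$ separately. Since $E_k$ is a Banach algebra, $\Theta$ is analytic near $\iota$ by the power series argument of Lemma \ref{lem:smooth}. By Lemma \ref{lem:T} i), $\cK_0\iota=\iota$ and $\Theta\circ\cK_0$ is the constant map $\iota$. So (B) applies to $(L,F)\mapsto\Theta(LF)$ near $(\cK_0,\iota)$, with the parameter $L$ in the space $\cL(E_k)$ of bounded operators. For small $\epsilon>0$ we obtain $F_\epsilon\in E_k$ with $F_\epsilon=\Theta(\cK_\epsilon F_\epsilon)$, and $F_\epsilon\to\iota$ as $\epsilon\to0$.

Fix $\epsilon>0$ so small that $\epsilon D\subset B_1$ and $\sup|F_\epsilon-\iota|<\delta$. For each $x\in D$, the map $F_\epsilon(x,\cdot)$ is a fixed point of $T_{\epsilon x}$ within $\delta$ of $\iota$, so it equals $f_{\epsilon x}$. Thus $\phi(g_{\epsilon x})=F_\epsilon(x,g)$, which is of class $C^k$.
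\end{proof}

Lemma \ref{lem:reduction} now gives a linearization of class $C^k$, and Theorem \ref{thm:main} is proved in all cases.

\begin{thebibliography}{99}

\bibitem{Bo} S. Bochner, \emph{Compact groups of differentiable transformations}, Ann. of Math. (2) \textbf{46} (1945), 372--381.

\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019), 281--312.

\bibitem{CS} M. Crainic and I. Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 723--746.

\bibitem{De} K. Deimling, \emph{Nonlinear functional analysis}, Springer, Berlin, 1985.

\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. (2) \textbf{68} (1958), 460--472.

\bibitem{GKR} K. Grove, H. Karcher and E. A. Ruh, \emph{Group actions and curvature}, Invent. Math. \textbf{23} (1974), 31--48.

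\bibitem{HK} P. de la Harpe and M. Karoubi, \emph{Repr\'esentations approch\'ees d'un groupe dans une alg\`ebre de Banach}, Manuscripta Math. \textbf{22} (1977), 293--310.

\bibitem{HF} M. del Hoyo and R. L. Fernandes, \emph{Riemannian metrics on Lie groupoids}, J. Reine Angew. Math. \textbf{735} (2018), 143--173.

\bibitem{LYS} H. Liu, M.-C. Yue and A. M.-C. So, \emph{A unified approach to synchronization problems over subgroups of the orthogonal group}, arXiv:2009.07514.

\bibitem{MT} D. Mart\'inez Torres, \emph{Proper Lie groupoids are real analytic}, arXiv:1612.09012.

\bibitem{Me} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, Indag. Math. \textbf{32} (2021), 224--245.

\bibitem{vN} J. von Neumann, \emph{Die Einf\"uhrung analytischer Parameter in topologischen Gruppen}, Ann. of Math. (2) \textbf{34} (1933), 170--190.

\bibitem{Tr} G. Trentinaglia, \emph{Almost representations of groupoids on Banach bundles}, arXiv:2406.00728.

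\bibitem{We1} A. Weinstein, \emph{Linearization problems for Lie algebroids and Lie groupoids}, Lett. Math. Phys. \textbf{52} (2000), 93--102.

\bibitem{We2} A. Weinstein, \emph{Linearization of regular proper groupoids}, J. Inst. Math. Jussieu \textbf{1} (2002), 493--511.

\bibitem{Zu} N. T. Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{39} (2006), 841--869.

\end{thebibliography}

\end{document}
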